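\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,amscd}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hh}{\mathfrak h}
\newcommand{\LL}{\mathfrak L}
\newcommand{\cont}{2^{\aleph_0}}

\begin{document}

\title{A wedge of spheres in Orr's space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farjoun and Mikhailov proved that the third homotopy group of Orr's space $K_\omega$ is infinitely generated. We construct a map from a wedge of continuum many $2$-spheres to $K_\omega$ which splits rationally and after completion at every prime. It embeds each homotopy group of the wedge as a pure subgroup. Hence, for all $n\geq 2$, the group $\pi_n(K_\omega)$ has rank continuum, both rationally and modulo every prime $p$, and for $n\geq 2p$ it has uncountable $p$-torsion. This confirms a prediction of Cochran.
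\end{abstract}

\maketitle

\section{Introduction}

If all of Milnor's $\bar\mu$-invariants \cite{M} of a link in $S^3$ vanish, then the lower central quotients of its group are those of a free group $F$. For such links K.~Orr \cite{O} introduced a further, transfinite invariant. Let $\widehat F=\varprojlim F/\gamma_i(F)$ be the pronilpotent completion, and write $BG$ for the standard functorial model of $K(G,1)$. Orr's space $K_\omega$ is the mapping cone of
$$
BF\longrightarrow B\widehat F,
$$
and his invariant is an element $\theta_\omega\in\pi_3(K_\omega)$. Throughout, $F$ has finite rank at least two. The space $K_\omega$ is then simply connected, with $\pi_2(K_\omega)\cong H_2(\widehat F)$; see \cite{B} and \cite[\S\S 1, 2.2]{FM}.

Most of what is known about $K_\omega$ concerns this second homotopy group. Bousfield \cite{B} proved that it is uncountable. Ivanov and Mikhailov \cite{IM} proved that it stays uncountable modulo any prime, and Basok, Ivanov and Mikhailov \cite{BIM} proved that it is not a cotorsion group. On the basis of Bousfield's result, Cochran predicted that all the groups $\pi_n(K_\omega)$, $n\geq2$, are infinitely generated (\cite{C}; see the introduction of \cite{FM}). Farjoun and Mikhailov \cite{FM} proved this for $n=3$, and we know of no earlier result for $n\geq 4$. They detect elements of $\pi_3$ by a map from $K_\omega$ to a rational space. Such a map detects no torsion, and it cannot decide whether $\pi_3(K_\omega)$ is divisible.

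Our main result treats all degrees and all primes together. Let $W$ be the wedge of $\cont$ copies of $S^2$, with the CW topology. The letter $k$ always denotes one of the fields $\Q$ and $\Z/p$, and $k_\infty$ is the Bousfield--Kan completion. A subgroup $A$ of an abelian group $A'$ is \emph{pure} if $A\cap mA'=mA$ for all $m\geq1$.

\begin{thm}\label{main}
There is a map $\phi\colon W\to K_\omega$ with the following properties.
\begin{enumerate}
\item For $k=\Q$ and for every $k=\Z/p$, the completion map $W\to k_\infty W$ factors through $\phi$ up to homotopy.
\item For every $n\geq2$, the homomorphism $\phi_*\colon\pi_n(W)\to\pi_n(K_\omega)$ is injective and its image is pure.
\end{enumerate}
\end{thm}

Since completion is idempotent on simply connected spaces, (1) makes $k_\infty W$ a homotopy retract of $k_\infty K_\omega$. Part (2) gives Cochran's prediction in the following stronger form.

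\begin{cor}\label{groups}
Let $n\geq 2$ and let $p$ be a prime.
\begin{enumerate}
\item The vector spaces $\pi_n(K_\omega)\otimes\Q$ and $\pi_n(K_\omega)\otimes\Z/p$ have dimension exactly $\cont$.
\item For every $r\geq2$, the direct sum of $\cont$ copies of $\pi_n(S^r)$ embeds in $\pi_n(K_\omega)$ as a pure subgroup. If $n\geq3$, this subgroup lies in the kernel of the Hurewicz homomorphism.
\item If $n\geq 2p$, the direct sum of $\cont$ copies of $\Z/p$ is a direct summand of $\pi_n(K_\omega)$.
\end{enumerate}
\end{cor}

In particular, the kernel of $\pi_3(K_\omega)\to H_3(K_\omega)$, which is the group estimated in \cite{FM}, contains a pure free abelian subgroup of rank $\cont$.

As in \cite{FM}, we compare $K_\omega$ with mapping cones built from simpler groups. One of the groups used there, $\Q^3\rtimes C_2$, has the rational homology of a wedge of three $2$-spheres, and this suggested the theorem. The spheres of $W$ represent the classes of \cite{IM}, which are detected in a completed lamplighter group. The higher homology of that group may obstruct a map back to $k_\infty W$. The new step is Proposition \ref{tower}: the lamplighter group is the bottom of a tower of groups, all receiving maps from $\widehat F$, whose homology is pro-trivial in each degree $\geq3$. Every obstruction therefore vanishes far enough up the tower.

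We also note in Section \ref{last} that most elements of $\pi_3(K_\omega)$ are not invariants of links, and that the map from Levine's group to Orr's is not onto; both questions are left open in \cite{FM}. We do not decide whether some link has $\theta_\omega\neq0$, or whether $H_3(K_\omega)\neq0$.

\section{Preliminaries}

All groups, including inverse limits, are regarded as discrete when we take their homology.

\subsection{Completions of simply connected spaces}\label{BKfacts}
We use two standard facts about a simply connected CW-complex $Z$.

\smallskip
(A) If $Z$ is finite, then $\pi_n(Z)$ is finitely generated, and $Z\to(\Z/p)_\infty Z$ induces on $\pi_n$ the natural map $\pi_n(Z)\to\pi_n(Z)\otimes\Z_p$. Here $\Z_p$ is the ring of $p$-adic integers. See \cite{S} and \cite[VI, \S5]{BK}.

\smallskip
(B) There is a weak equivalence $k_\infty Z\to\varprojlim Y_s$, where $Y_0$ is a point and $Y_{s+1}\to Y_s$ is the pullback of the path fibration along a map $Y_s\to K(V_s,n_s)$, with $V_s$ a $k$-vector space and $n_s\geq3$.

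\smallskip
To obtain (B), recall that $k_\infty Z$ is the limit of a tower of fibrations $k_sZ\to k_{s-1}Z$, starting from a point. The fibres are simply connected and their homotopy groups are $k$-vector spaces \cite[I, \S\S4, 6; III, \S5]{BK}. Replacing $k_sZ$ by its $s$-th Postnikov section does not change the homotopy limit. The new homotopy fibres are simply connected and have finitely many non-zero homotopy groups, each a finite iterated extension of $k$-vector spaces. Refining the Moore--Postnikov decompositions of the maps gives the tower $Y_s$.

\subsection{Subalgebras of free Lie algebras}
Let $V$ be a finite-dimensional $k$-vector space and $T$ its tensor algebra, graded by \emph{weight} with $V$ in weight one. If $k=\Q$, let $\LL=\LL(V)$ be the free Lie algebra on $V$, and let $U$ denote the enveloping algebra. If $k=\Z/p$, we use the same notation, but Lie algebras, subalgebras and enveloping algebras are all understood to be \emph{restricted}. In both cases $U(\LL)=T$. Put
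$$
H_q(\hh)=\mathrm{Tor}_q^{U(\hh)}(k,k).
$$
This is the homology of the reduced bar complex, whose $q$-th term is the $q$-th tensor power of the augmentation ideal. If $\hh$ is graded by weight, so is $H_q(\hh)$, and we write $\hh(c)=\hh/\hh_{>c}$.

The next lemma combines the homological form of the Shirshov--Witt theorem with the filtration argument of May \cite{May}.

\begin{lemma}\label{weights}
Let $\hh$ be a graded subalgebra of $\LL$, and let $c\geq1$, $q\geq2$. Then $H_q(\hh(c))$ is concentrated in the weights $w$ with
$$
c<w\leq qc\quad(k=\Q),\qquad\qquad c<w\leq pqc\quad(k=\Z/p).
$$
\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $T$ is a free $U(\hh)$-module. So $0\to T\otimes V\to T\to k\to0$ is a free resolution over $U(\hh)$, and $H_q(\hh)=0$. The bar complexes of $U(\hh)$ and $U(\hh(c))$ agree in weights $\leq c$. This gives the lower bound.

For $k=\Q$, the upper bound holds because $H_q(\hh(c))$ is a subquotient of the Chevalley--Eilenberg term $\Lambda^q\hh(c)$.

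For $k=\Z/p$, choose a homogeneous basis $\{e_i\}$ of $\hh(c)$. The PBW filtration induces a filtration of the bar complex which is finite in each weight. The associated graded complex is the bar complex of $\bigotimes_i k[e_i]/(e_i^p)$. The periodic resolution of $k$ over $k[e_i]/(e_i^p)$ has differentials $e_i$ and $e_i^{p-1}$, so $\mathrm{Tor}_s(k,k)$ over this algebra has weight at most $psc$. The K\"unneth formula gives the bound for the associated graded complex, and hence for the bar complex itself.
\end{proof}

It will matter that these bounds depend on neither $V$ nor $\hh$.

We recall two ways of passing between Lie algebras and groups. A nilpotent Lie algebra $\mathfrak g$ over $\Q$ becomes a group $\exp\mathfrak g$ under the Campbell--Hausdorff product. For finite-dimensional $\mathfrak g$ there is a natural isomorphism
\begin{equation}\label{nomizu}
H_*(\exp\mathfrak g;\Q)\cong H_*(\mathfrak g).
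\end{equation}
This is the theorem of Nomizu \cite{N} and Pickel \cite{P}, applied to the lattices of which $\exp\mathfrak g$ is the directed union.

For $k=\Z/p$, let $E$ be a free group of finite rank and $I$ the augmentation ideal of $k[E]$. The Zassenhaus filtration $D_n=D_n(E)=\{g: g-1\in I^n\}$ satisfies $[D_m,D_n]\subseteq D_{m+n}$ and $D_n^p\subseteq D_{pn}$, and each $E/D_n$ is a finite $p$-group. With the operations induced by commutators and $p$-th powers, $\bigoplus_n D_n/D_{n+1}$ is the free restricted Lie algebra on $H_1(E;k)$. See \cite{Q} and \cite[Chapters 11, 12]{DDMS}.

\subsection{Classes in the second homology of $\widehat F$}\label{classes}
Let $F=F(a,b)$ have rank two, and put $[g,h]=ghg^{-1}h^{-1}$. Let $C=\langle t\rangle$ be infinite cyclic, acting on the additive groups $\Z[[x]]$ and $k[[x]]$ with $t$ as multiplication by $1+x$. Send $a$ to the constant series $1$ and $b$ to $t$. The groups $(\Z[x]/(x^j))\rtimes C$ are nilpotent, so we obtain a homomorphism and its reductions
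$$
\rho\colon\widehat F\to\Z[[x]]\rtimes C,\qquad \rho^k\colon\widehat F\to k[[x]]\rtimes C .
$$
The following lemma is due to Ivanov and Mikhailov \cite[Proposition 4.1]{IM}. We include their argument in a short form.

\begin{lemma}\label{relation}
For any integers $e_1,e_2,\dots$ there are $u,v\in\widehat F$ such that $[a,u][b,v]=1$, the element $\rho(v)$ is trivial, and $\rho(u)$ is a series in $\Z[[x]]$ whose coefficient of $x^{2n}$ is $e_n$ for every $n\geq1$.
\end{lemma}

\begin{proof}
Write $\gamma_m=\gamma_m(F)$ and $L_m=\gamma_m/\gamma_{m+1}$. Put $a_0=a$ and $a_{i+1}=[b,a_i]$. Then $\rho(a_i)=x^i$, and $\rho(\gamma_m)\subseteq x^{m-1}\Z[[x]]$ for $m\geq2$. In the Lie ring $\bigoplus L_m$, the Jacobi identity gives a telescoping sum
\begin{equation}\label{telescope}
[b,z_n]=[a,a_{2n}],\qquad\text{where } z_n=\sum_{i=0}^{n-1}(-1)^i[a_i,a_{2n-1-i}]\in L_{2n+1}.
\end{equation}
Starting with $u_1=v_1=1$, we construct $u_m,v_m\in\gamma_2$ such that $[a,u_m][b,v_m]\in\gamma_{m+2}$. Put $u_m=u_{m-1}g$ and $v_m=v_{m-1}h$ with $g,h\in\gamma_m$. This adds $[a,g]+[b,h]$ to the class of $[a,u_{m-1}][b,v_{m-1}]$ in $L_{m+1}$. Since $L_{m+1}=[a,L_m]+[b,L_m]$, we can make the result zero.

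If $m=2n+1$, then by \eqref{telescope} we may still add any multiple of $(a_{2n},-z_n)$ to the class of $(g,h)$. We use this to make the coefficient of $x^{2n}$ in $\rho(u_m)$ equal to $e_n$. Later steps do not change that coefficient.

The limits $u,v\in\widehat F$ satisfy $[a,u][b,v]=1$, and $\rho(u),\rho(v)$ lie in $\Z[[x]]$. Applying $\rho$ to the relation gives $x\rho(v)=0$, so $\rho(v)$ is trivial.
\end{proof}

We need one family of classes that is independent over all the fields $k$ at once. The tensor product used to detect it comes from \cite[Proposition 2.1]{IM}.

\begin{prop}\label{independent}
There is a family of $\cont$ classes $\xi_\alpha\in H_2(\widehat F;\Z)$ whose images under $\rho^k$ are linearly independent in $H_2(k[[x]]\rtimes C;k)$ for every $k$.
\end{prop}

\begin{proof}
Choose $\cont$ infinite subsets $A_\alpha$ of $\{1,2,4,8,\dots\}$ with finite pairwise intersections. For instance, label the vertices of an infinite rooted binary tree by distinct powers of $2$ and take its branches. Apply Lemma \ref{relation} to the characteristic function of $A_\alpha$, obtaining $u_\alpha$, $v_\alpha$ and $f_\alpha=\rho(u_\alpha)$.

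The relation $[a,u_\alpha][b,v_\alpha]=1$ defines a map from the closed oriented surface of genus two to $B\widehat F$. Let $\xi_\alpha$ be the image of the fundamental class. After applying $\rho^k$ both commutators become trivial, so the map factors up to homotopy through a wedge of two tori. On the second torus it factors through a circle. Thus, for a suitable orientation, the image of $\xi_\alpha$ is represented by the bar cycle $[1|f_\alpha]-[f_\alpha|1]$, where $1$ is the constant series.

Let $f\mapsto\bar f$ be the continuous $k$-algebra involution of $k[[x]]$ sending $1+x$ to $(1+x)^{-1}$. The map
$$
\beta\colon k[[x]]\times k[[x]]\to N:=k((x))\otimes_{k(x)}k((x)),\qquad \beta(f,g)=\bar f\otimes g,
$$
is bilinear and satisfies $\beta(tf,tg)=\beta(f,g)$. Hence
$$
\bigl((f,t^i),(g,t^j)\bigr)\longmapsto\beta(f,t^ig)
$$
is a $2$-cocycle on $k[[x]]\rtimes C$ with values in the trivial module $N$. Suppose that a non-trivial finite combination $\sum\lambda_\alpha\xi_\alpha$, with $\lambda_\alpha\in k$, has zero image. Put $f=\sum\lambda_\alpha f_\alpha\in k[[x]]$. Evaluating the cocycle gives $1\otimes f=\bar f\otimes1$. This forces $f\in k(x)$. Otherwise there is a $k(x)$-linear functional $\ell$ on $k((x))$ with $\ell(1)=0$ and $\ell(f)=1$, and applying $\mathrm{id}\otimes\ell$ gives $1=0$.

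So the coefficients of $f$ eventually satisfy a monic linear recurrence. The same holds for the coefficients $\varepsilon_n$ of $x^{2n}$, by the Cayley--Hamilton theorem for the square of the companion matrix. For $n\geq1$ we have $\varepsilon_n=0$ unless $n$ is a power of $2$. The sequence thus has arbitrarily long runs of zeros, so it is eventually zero. But if $\lambda_\alpha\neq0$, then $\varepsilon_n=\lambda_\alpha$ for all but finitely many $n\in A_\alpha$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with a vanishing statement for finite $p$-groups. It is uniform in the number of generators, which will allow us to pass to an inverse limit.

\begin{lemma}\label{finite}
Let $k=\Z/p$, $q\geq2$, $c\geq1$ and $d\geq pqc$. Let $E$ be a free group of finite rank, $S$ any subgroup of $E/D_{d+1}$, and $\bar S$ its image in $E/D_{c+1}$. Then $H_q(S;k)\to H_q(\bar S;k)$ is zero.
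\end{lemma}

\begin{proof}
Let $\widetilde S$ be the preimage of $S$ in $E$. Then
$$
\hh=\bigoplus_{n\geq1}(\widetilde S\cap D_n)/(\widetilde S\cap D_{n+1})
$$
is a graded restricted subalgebra of $\LL(H_1(E;k))$. For $e\in\{c,d\}$ put $G=\widetilde S/(\widetilde S\cap D_{e+1})$, so that $G=\bar S$ or $G=S$ respectively. Let $G_{(n)}$ be the image of $\widetilde S\cap D_n$ in $G$. Then $\bigoplus_n G_{(n)}/G_{(n+1)}=\hh(e)$.

Filter $k[G]$ by $J_0=k[G]$ and, for $w\geq1$,
$$
J_w=\mathrm{span}\bigl\{(g_1-1)\cdots(g_s-1)\ :\ g_i\in G_{(n_i)},\ n_1+\dots+n_s\geq w\bigr\}.
$$
The filtration is multiplicative and $J_1$ is the augmentation ideal. It is finite, because $J_1$ is nilpotent and $G_{(e+1)}=1$. We identify the associated graded algebra by the usual argument for Jennings' theorem. The identities
\begin{align*}
gh-1&=(g-1)+(h-1)+(g-1)(h-1),\\
[g,h]-1&=\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)g^{-1}h^{-1},\\
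g^p-1&=(g-1)^p
\end{align*}
show that $g\mapsto g-1$ induces a homomorphism of graded algebras
$$
U(\hh(e))\longrightarrow\bigoplus_w J_w/J_{w+1}.
$$
It is onto by the definition of $J_w$. Both sides have dimension $p^{\dim\hh(e)}=|G|$, so it is an isomorphism.

The reduced bar complex $\mathcal B(G)$, with terms $J_1^{\otimes s}$, computes $H_*(G;k)$. Give it the tensor product filtration, and let $\mathcal B^{>d}(G)$ be the subcomplex of filtration greater than $d$. The filtration is finite in each degree, and the associated graded complex is the bar complex of $U(\hh(e))$. By Lemma \ref{weights}, $H_q(\hh(d))$ vanishes in weights $\leq d$, while $H_q(\hh(c))$ vanishes in weights $>d$. Therefore
$$
H_q\bigl(\mathcal B(S)/\mathcal B^{>d}(S)\bigr)=0,\qquad H_q\bigl(\mathcal B^{>d}(\bar S)\bigr)=0 .
$$
The map $S\to\bar S$ preserves the filtrations, so there is a commutative square
$$
\begin{CD}
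H_q(S;k)@>>>H_q\bigl(\mathcal B(S)/\mathcal B^{>d}(S)\bigr)\\
@VVV @VVV\\
H_q(\bar S;k)@>>>H_q\bigl(\mathcal B(\bar S)/\mathcal B^{>d}(\bar S)\bigr).
\end{CD}
$$
The upper right group is zero and the lower arrow is injective. Hence the left arrow is zero.
\end{proof}

\begin{prop}\label{tower}
Let $F=F(a,b)$. For each $k$ there is a tower of groups $\cdots\to G_3\to G_2\to G_1$, with compatible homomorphisms $\rho_c\colon\widehat F\to G_c$, such that:
\begin{enumerate}
\item $G_1=k[[x]]\rtimes C$ and $\rho_1=\rho^k$;
\item for all $c\geq1$ and $n\geq3$ there is $d\geq c$ for which $H_n(G_d;k)\to H_n(G_c;k)$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
We first define groups $Q_{c,j}$ for $c,j\geq1$. Each has an action of $C$ and a distinguished element $y$, and they form an inverse system in both indices.

For $k=\Z/p$, let $E_j$ be free on symbols $y_i$, $i\in\Z/p^j$, with $t$ acting by $y_i\mapsto y_{i+1}$. The map $E_{j+1}\to E_j$ reduces the indices. Put
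$$
Q_{c,j}=E_j/D_{c+1}(E_j),\qquad y=y_0 .
$$
The element $t^{p^j}$ is central in $Q_{c,j}\rtimes C$, and the quotient by it is a finite $p$-group. So $Q_{c,j}\rtimes C$ is nilpotent. Also $Q_{1,j}=k[t]/(t^{p^j}-1)=k[x]/(x^{p^j})$.

For $k=\Q$, let $M_j=\Q[x]/(x^j)$, and let $t$ act on $\LL(M_j)$ by the automorphism extending multiplication by $1+x$. Put
$$
Q_{c,j}=\exp\bigl(\LL(M_j)(c)\bigr),\qquad y=1\in M_j .
$$
The action of $t$ on each lower central factor of $Q_{c,j}$ is unipotent, so again $Q_{c,j}\rtimes C$ is nilpotent. Here $Q_{1,j}=M_j$.

In both cases the homomorphism $F\to Q_{c,j}\rtimes C$ given by $a\mapsto y$, $b\mapsto t$ factors through some $F/\gamma_i(F)$. It therefore extends canonically to $\widehat F$. Put
$$
P_c=\varprojlim_j Q_{c,j},\qquad G_c=P_c\rtimes C=\varprojlim_j\,(Q_{c,j}\rtimes C).
$$
We obtain compatible maps $\rho_c\colon\widehat F\to G_c$ satisfying (1). We claim that
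\begin{equation}\label{prozero}
H_q(P_d;k)\to H_q(P_c;k)\ \text{ is zero for } q\geq2,
\end{equation}
provided that $d\geq pqc$ if $k=\Z/p$, and $d\geq qc$ if $k=\Q$.

Let $k=\Z/p$. The group $P_d$ is nilpotent of class at most $d$ and has exponent dividing $p^d$, so it is locally finite. Any class in $H_q(P_d;k)$ thus comes from a finite subgroup $S$. Let $\bar S$ be the image of $S$ in $P_c$. For large $j$, both $S\to Q_{d,j}$ and $\bar S\to Q_{c,j}$ are injective. By Lemma \ref{finite} with $E=E_j$, the class vanishes already in $H_q(\bar S;k)$.

Let $k=\Q$. Then $P_d=\exp\mathfrak p_d$, where $\mathfrak p_d=\varprojlim_j\LL(M_j)(d)$ is a graded Lie algebra with weights $1,\dots,d$. It is the directed union of its finite-dimensional graded subalgebras. So any class in $H_q(P_d;\Q)$ comes from $\exp\mathfrak s$ for one such subalgebra $\mathfrak s$. For large $j$, the map $\mathfrak s\to\LL(M_j)(d)$ is injective. Then $\mathfrak s\cong\hh(d)$, where $\hh\subseteq\LL(M_j)$ is the preimage of its image. The map $\mathfrak s\to\mathfrak p_c$ factors through $\hh(c)$. By Lemma \ref{weights}, $H_q(\hh(d))$ and $H_q(\hh(c))$ have no weight in common, so the map between them is zero. Together with \eqref{nomizu}, this proves \eqref{prozero}.

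Finally, consider the natural Wang sequences
$$
0\to H_n(P_c;k)_C\to H_n(G_c;k)\to H_{n-1}(P_c;k)^C\to0 .
$$
Let $n\geq3$. By \eqref{prozero}, we can choose $d\geq c'\geq c$ such that the maps
$$
H_{n-1}(P_d;k)\to H_{n-1}(P_{c'};k),\qquad H_n(P_{c'};k)\to H_n(P_c;k)
$$
are both zero. The image of $H_n(G_d;k)$ in $H_n(G_{c'};k)$ then lies in $H_n(P_{c'};k)_C$, and this subgroup maps to zero in $H_n(G_c;k)$.
\end{proof}

\subsection{Proof of the main theorem}
A free group of rank two is a retract of $F$, so its Orr space is a retract of that of $F$. It therefore suffices to prove (1) for $F=F(a,b)$. Part (2) will be deduced from (1) in any rank.

Since $K_\omega$ is simply connected, the image in $H_2(K_\omega)$ of each class $\xi_\alpha$ of Proposition \ref{independent} is represented by a based cellular map $S^2\to K_\omega$. These maps together define $\phi\colon W\to K_\omega$. Note that $\phi$ does not depend on $k$.

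\smallskip
\emph{Proof of} (1). Fix $k$ and take the tower of Proposition \ref{tower}. Let $X_c$ be the mapping cone of $BF\to BG_c$. By functoriality we have strictly compatible maps
$$
W\xrightarrow{\ \phi\ }K_\omega\longrightarrow X_{c+1}\longrightarrow X_c .
$$
Replace $K_\omega$ and all $X_c$ by the mapping cylinders of the maps from $W$. Then $W$ is a subcomplex of each of these spaces, and the maps between them are the identity on $W$.

Since $H_n(F;k)=0$ for $n\geq2$, the map $H_n(G_c;k)\to H_n(X_c;k)$ is injective for $n=2$ and bijective for $n\geq3$. By Proposition \ref{independent}, $H_2(W;k)\to H_2(X_1;k)$ is injective. Hence so is $H_2(W;k)\to H_2(X_c;k)$ for every $c$. The exact sequence of the pair now gives natural isomorphisms
$$
H_n(X_c,W;k)\cong H_n(G_c;k),\qquad n\geq3 .
$$
For a $k$-vector space $V$ we have $H^n(X_c,W;V)=\mathrm{Hom}_k(H_n(X_c,W;k),V)$. So Proposition \ref{tower} shows that for all $c\geq 1$ and $n\geq3$ there is $d\geq c$ such that
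\begin{equation}\label{dies}
H^n(X_c,W;V)\longrightarrow H^n(X_d,W;V)\ \text{ is zero.}
\end{equation}

Let $Y_s$ be the tower of \S\ref{BKfacts}(B) for $Z=W$, and let $\eta_s\colon W\to Y_s$ be induced by the completion map. We construct indices $c_0\leq c_1\leq\cdots$ and maps $r_s\colon X_{c_s}\to Y_s$ extending $\eta_s$, such that the squares
$$
\begin{CD}
X_{c_{s+1}}@>{r_{s+1}}>>Y_{s+1}\\
@VVV @VVV\\
X_{c_s}@>{r_s}>>Y_s
\end{CD}
$$
commute. Start with $c_0=1$ and the constant map. Given $r_s$, the only obstruction to a lift of $r_s$ to $Y_{s+1}$ extending $\eta_{s+1}$ is a class in $H^{n_s}(X_{c_s},W;V_s)$. This class is natural for maps that are the identity on $W$. Since $n_s\geq3$, by \eqref{dies} it vanishes on some $(X_d,W)$. Put $c_{s+1}=d$, and let $r_{s+1}$ be a lift of $X_d\to X_{c_s}\to Y_s$ extending $\eta_{s+1}$.

The composites $K_\omega\to X_{c_s}\to Y_s$ are compatible. They define a map $K_\omega\to\varprojlim Y_s$ which restricts to $(\eta_s)$ on $W$. As $K_\omega$ is a CW-complex, this map lifts up to homotopy along the weak equivalence $k_\infty W\to\varprojlim Y_s$. The resulting map $r\colon K_\omega\to k_\infty W$ has $r\phi$ homotopic to the completion map.

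\smallskip
\emph{Proof of} (2). Let $z\in\pi_n(W)$, and suppose that $\phi_*z$ is divisible by an integer $m\geq1$. By compactness, $z$ comes from an element $z_0$ of $A=\pi_n(W_0)$ for some finite subwedge $W_0$. For each prime $p$ consider
$$
W_0\hookrightarrow W\xrightarrow{\ \phi\ }K_\omega\xrightarrow{\ r\ }(\Z/p)_\infty W\longrightarrow(\Z/p)_\infty W_0 ,
$$
where the last map is induced by collapsing the other spheres. The composite is homotopic to the completion map of $W_0$. By \S\ref{BKfacts}(A), $z_0$ is divisible by $m$ in $A\otimes\Z_p$. Since
$$
A/mA\cong\prod_{p\mid m}(A\otimes\Z_p)/m(A\otimes\Z_p),
$$
we get $z_0\in mA$. So $z$ is divisible by $m$, and the image of $\phi_*$ is pure. If $\phi_*z=0$, this argument applies to every $m$ with the same $W_0$. As $A$ is finitely generated, $z_0=0$. Thus $\phi_*$ is injective. \qed

\begin{remark}
By Proposition \ref{tower}, the map $H_n(\widehat F;k)\to H_n(G_c;k)$ is zero for all $n\geq3$ and all $c$. So neither the completed lamplighter group nor any other group in the tower detects a class in $H_3(K_\omega;k)$.
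\end{remark}

\section{Torsion, ranks and realization by links}\label{last}

We now derive Corollary \ref{groups} and apply it to links.

\begin{proof}[Proof of Corollary \ref{groups}]
Write $W$ as a wedge of $\cont$ copies of $S^2\vee S^2$. By compactness, the inclusions and collapse maps exhibit the direct sum of $\cont$ copies of $\pi_n(S^2\vee S^2)$ as a direct summand of $\pi_n(W)$. By Hilton's theorem \cite{H}, $\pi_n(S^r)$ is a direct summand of $\pi_n(S^2\vee S^2)$ for every $r\geq2$. A direct summand of a pure subgroup is pure, and $H_n(W)=0$ for $n\geq3$. So Theorem \ref{main} gives (2).

Taking $r=n$, we find a pure free abelian subgroup of rank $\cont$ in $\pi_n(K_\omega)$. A pure embedding remains injective after tensoring with $\Q$ or $\Z/p$, which gives the lower bound in (1). For the upper bound, $K_\omega$ has $\cont$ cells and hence $\cont$ finite subcomplexes. Each of these has countable homotopy groups, so $|\pi_n(K_\omega)|\leq\cont$.

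If $n\geq2p$, put $r=n-2p+3\geq3$. By Serre \cite{S}, $\pi_{r+2p-3}(S^r)$ has a direct summand $\Z/p$. By (2), the direct sum of $\cont$ copies of $\Z/p$ is then a pure subgroup of $\pi_n(K_\omega)$. A pure subgroup of bounded exponent is a direct summand \cite[\S27]{Fu}. This proves (3).
\end{proof}

Levine \cite{L} defined a space $K_\infty$ by using the algebraic closure of $F$ in place of $\widehat F$. It comes with a homomorphism $l\colon\pi_3(K_\infty)\to\pi_3(K_\omega)$. Let $R\subseteq\pi_3(K_\omega)$ be generated by the image of $l$ and by the invariants $\theta_\omega$ of all links, with all choices of meridians.

\begin{cor}
For $k=\Q$ and for every $k=\Z/p$, the space $(\pi_3(K_\omega)/R)\otimes k$ has dimension $\cont$. In particular, $l$ is not surjective, either rationally or modulo any prime.
\end{cor}

\begin{proof}
There are countably many tame links, each with countably many meridian homomorphisms. The algebraic closure of $F$ is countable, since each of its elements is a coordinate of the unique solution of one of countably many finite systems of equations \cite{L}. So $K_\infty$ is a countable complex and $\pi_3(K_\infty)$ is countable. Hence $R$ is countable, and the claim follows from Corollary \ref{groups}(1).
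\end{proof}

The rational case of this corollary needs only the size of $\pi_3(K_\omega)\otimes\Q$, which can also be extracted from the computation in \cite{FM}. The statement modulo $p$ rests on Theorem \ref{main}.

\end{document}
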